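\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A Short Proof of Critical Blow-up]
{A Short Proof of Blow-up for Critical Semilinear Wave Equations with Scattering Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakasa and Yordanov proved finite time blow-up, with an exponential bound on the lifespan, for semilinear wave equations in $\R^n$, $n\ge2$, with variable coefficients, integrable damping and the Strauss exponent. We give a short, self-contained proof of their theorem. The $L^p$ norm of the solution obeys a single integro-differential inequality, from which the lifespan bound follows by integration by parts and H\"older's inequality. The proof needs no iteration, no superposition of eigenfunctions and no elliptic regularity theory.
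\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lifespan $T_\e$ of solutions to
\begin{equation}\label{main}
\begin{cases}
u_{tt}-\Delta_g u+a(t)u_t=|u|^p, & x\in\R^n,\ t>0,\\
(u,u_t)|_{t=0}=(\e u_0,\e u_1), & x\in\R^n,
\end{cases}
\end{equation}
where $n\ge2$ and $\e>0$. The operator $\Delta_g=\sum_{i,j}\partial_{x_i}g_{ij}(x)\partial_{x_j}$ is fixed and uniformly elliptic, and for some $\alpha>0$,
\begin{equation}\label{g}
g_{ij}\in C^1(\R^n),\qquad |\nabla g_{ij}(x)|+|g_{ij}(x)-\delta_{ij}|\le Ce^{-\alpha|x|}.
\end{equation}
The damping is of scattering type:
\begin{equation}\label{a}
a\in C([0,\infty)),\qquad a\ge0,\qquad \|a\|_{L^1}<\infty.
\end{equation}
The power is the Strauss exponent $p=p_0(n)$, that is, the positive root of
\begin{equation}\label{strauss}
(n-1)p^2-(n+1)p-2=0.
\end{equation}

We first recall how this critical case has been treated. For $g_{ij}=\delta_{ij}$ and $a=0$, blow-up is due to Schaeffer \cite{Sc} when $n=2,3$, and to Yordanov and Zhang \cite{YZ} and Zhou \cite{Z} when $n\ge4$. The proof in \cite{YZ} gains a logarithm in the lower bound of $\|u(t)\|_{L^p}$ from a weighted $L^p$ estimate of the Radon transform. Takamura and Wakasa \cite{TW} iterated this gain to bound the lifespan. Zhou and Han \cite{ZH} and Ikeda, Sobajima and Wakasa \cite{ISW} reached the same bound by means of self-similar solutions of the wave equation, given by hypergeometric functions.

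For damping as in \eqref{a}, Lai and Takamura \cite{LT} treated $p<p_0(n)$. The critical problem \eqref{main} was settled by Wakasa and Yordanov \cite{WY2}, who reduced it to their work \cite{WY1} on the undamped equation. They construct solutions of $\Delta_g\vp_\lambda=\lambda^2\vp_\lambda$ with the help of the De Giorgi--Moser estimate, integrate them in $\lambda$ to imitate self-similar solutions, and estimate the resulting kernels from above and below. They conclude by an iteration based on the slicing method of Agemi, Kurokawa and Takamura \cite{AKT}. Liu and Wang \cite{LW} extended this scheme to long range metrics and to damping of either sign. Test functions assembled from a family of eigenfunctions are also used for space-dependent lower order terms by Lai, Liu, Tu and Wang \cite{LLTW} and, recently, by Ikeda, Tu and Wang \cite{ITW}.

Our aim is a simpler proof of the main theorem of \cite{WY2}.

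\begin{thm}[Wakasa and Yordanov]\label{thm:main}
Suppose that $n\ge2$, $p=p_0(n)$, and that \eqref{g} and \eqref{a} hold. Let $u_0\in H^1(\R^n)$ and $u_1\in L^2(\R^n)$ be nonnegative, nontrivial and supported in $\{|x|\le R_0\}$, $R_0>1$. Let $(u,u_t)\in C([0,T_\e),H^1(\R^n)\times L^2(\R^n))$ be a solution of \eqref{main} which, for some $R\ge R_0$, satisfies
\begin{equation}\label{support}
\operatorname{supp}(u,u_t)\subset\{(x,t):|x|\le t+R\}.
\end{equation}
Then $T_\e$ is finite for every $\e>0$, and
\begin{equation}\label{lifespan}
T_\e\le\exp\big(K\e^{-p(p-1)}\big)\qquad\text{for }0<\e\le1,
\end{equation}
where $K$ depends only on $n$, $g$, $a$, $R$ and $u_0$.
\end{thm}

The proof works with one function of time,
\begin{equation}\label{G}
G(t)=\e+\int_0^t(t-r)\int_{\R^n}|u(x,r)|^p\,dx\,dr.
\end{equation}
Testing the equation with the single eigenfunction $\vp_{1/s}$ shows that $G(s)$ bounds from below an average of $u$, at every later time $t$, over a layer of width about $s$ behind the front $|x|=t+R$. Minkowski's inequality adds up these layers with no logarithmic loss. The result is a closed inequality for $G$, Proposition~\ref{prop:frame}. We multiply it by one explicit weight and read off \eqref{lifespan}. The eigenfunctions themselves come from the Lax--Milgram theorem and the weak maximum principle.

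Several ingredients are borrowed. The ansatz for $\vp_\lambda$ is that of \cite{WY1}. That its error is $O(\lambda^2)$, and that a constant lower bound on $\vp_\lambda$ is enough, was noticed in \cite{LW}. Barriers are used for a related elliptic equation in \cite{ITW}. The integrating factor for the damping appears in \cite{LT,WY2}. The closest relatives of Proposition~\ref{prop:frame} are the Radon transform inequalities of \cite{YZ,TW} for the flat, undamped equation. The dilation argument in Lemma~\ref{lem:layers} is the classical one for homogeneous kernels \cite[Chapter IX]{HLP}. The last step is a one-dimensional instance of the test function method of Mitidieri and Pokhozhaev \cite{MP}.

\section{Test Functions}

Below, $c$ and $C$ are positive constants which depend only on $n,g,a,R,u_0$ and may change from line to line. We write
\[
\nu=\frac{n-1}{2},\qquad p'=\frac{p}{p-1},\qquad s_0=\frac2\alpha.
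\]

\begin{lem}\label{lem:eigen}
For each $\lambda\in(0,\alpha/2]$, the equation $\Delta_g\vp_\lambda=\lambda^2\vp_\lambda$ has a weak solution $\vp_\lambda\in H^1_{loc}(\R^n)$ such that, almost everywhere,
\begin{equation}\label{bounds}
c\le\vp_\lambda(x)\le C(1+\lambda|x|)^{-\nu}e^{\lambda|x|}.
\end{equation}
\end{lem}

The proof is given in Section~4. We never integrate $\vp_\lambda$ in $\lambda$, so its continuity or measurability in $\lambda$ is not needed. The next lemma performs the summation over layers.

\begin{lem}\label{lem:layers}
Let $t\ge s_0$ and let $v\in L^p(\R^n)$ vanish for $|x|>t+R$. If a continuous function $y$ satisfies
\[
0\le y(s)\le e^{-t/s}\int_{\R^n}|v|\,\vp_{1/s}\,dx\qquad\text{for }s_0\le s\le t,
\]
then
\[
\int_{s_0}^t\big(s^{-\nu-1}y(s)\big)^p\,ds\le Ct^{\nu(p-2)}\int_{\R^n}|v|^p\,dx.
\]
\end{lem}

\begin{proof}
Let $\rho=t+R-|x|\ge0$ be the distance to the front. Since $t/s\le(1+|x|/s)(1+\rho/s)$ and $e^{R/s}\le C$, the upper bound in \eqref{bounds} gives
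\[
e^{-t/s}\vp_{1/s}(x)\le C(s/t)^{\nu}E(\rho/s),\qquad E(\tau)=(1+\tau)^\nu e^{-\tau}.
\]
Let $V(\rho)$ be the integral of $|v|$ over the sphere $|x|=t+R-\rho$, with $V(\rho)=0$ for $\rho\ge t+R$. Polar coordinates and the substitution $\rho=s\tau$ yield
\[
s^{-\nu-1}y(s)\le Ct^{-\nu}\int_0^\infty E(\tau)V(s\tau)\,d\tau.
\]
The norm of $s\mapsto V(s\tau)$ in $L^p(0,\infty)$ is $\tau^{-1/p}\|V\|_{L^p}$, and $\int_0^\infty E(\tau)\tau^{-1/p}d\tau<\infty$. By Minkowski's integral inequality,
\[
\int_{s_0}^t\big(s^{-\nu-1}y(s)\big)^p\,ds\le Ct^{-\nu p}\|V\|_{L^p}^p.
\]
Each sphere has area at most $Ct^{2\nu}$, so $\|V\|_{L^p}^p\le Ct^{2\nu(p-1)}\int|v|^p\,dx$ by H\"older's inequality.
\end{proof}

The damping is handled entirely by the following lemma.

\begin{lem}\label{lem:ode}
Let $\lambda>0$, let $f\ge0$ be continuous, and let $F\in C^2([0,T))$ satisfy
\[
F''+aF'\ge\lambda^2F+f,\qquad F(0)>0,\qquad F'(0)\ge0.
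\]
Then, for $0\le s\le t<T$,
\[
F(t)\ge\frac12e^{-2\|a\|_{L^1}}e^{\lambda(t-s)}\Big(F(0)+\int_0^s(s-r)f(r)\,dr\Big).
\]
\end{lem}

\begin{proof}
Put $m(t)=\exp\int_0^ta(r)\,dr$ and $\delta=e^{-\|a\|_{L^1}}$. Then $1\le m\le1/\delta$, $m'\ge0$, and
\begin{equation}\label{mF}
(mF')'\ge m(\lambda^2F+f).
\end{equation}
As long as $F$ is positive, \eqref{mF} keeps $F'\ge0$. Hence $F>0$ and $F'\ge0$ on $[0,T)$. In particular $(mF')'\ge f$, and two integrations give
\begin{equation}\label{early}
F(s)\ge F(0)+\delta\int_0^s(s-r)f(r)\,dr.
\end{equation}

Next, $W=m(F'+\lambda F)$ satisfies $W'\ge\lambda W$, by \eqref{mF} and $m'F\ge0$. For $r\ge s$ we thus have $W(r)\ge e^{\lambda(r-s)}W(s)\ge\lambda e^{\lambda(r-s)}F(s)$, and so
\[
\frac{d}{dr}\big(e^{\lambda(r-s)}F(r)\big)\ge\delta\lambda e^{2\lambda(r-s)}F(s).
\]
Integration over $[s,t]$ shows that $F(t)\ge\frac\delta2e^{\lambda(t-s)}F(s)$. It remains to insert \eqref{early}.
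\end{proof}

\section{Proof of Theorem 1.1}

As in \cite{WY2}, solutions are understood in the weak sense: for all $t\in(0,T_\e)$ and $\phi\in C_0^\infty(\R^n\times[0,T_\e))$,
\begin{multline}\label{weak}
\Big[\int u_s\phi\,dx\Big]_{s=0}^{s=t}
+\int_0^t\!\!\int\big(-u_s\phi_s+g\nabla u\cdot\nabla\phi+a(s)u_s\phi\big)\,dx\,ds\\
=\int_0^t\!\!\int|u|^p\phi\,dx\,ds.
\end{multline}
Since $p_0(3)=1+\sqrt2$ and $p_0(n)\le2$ for $n\ge4$, Sobolev's embedding and \eqref{support} give $u\in C([0,T_\e),L^p(\R^n))$ for all $n\ge2$. The function \eqref{G} is therefore of class $C^2$, with
\[
G\ge\e,\qquad G'\ge0,\qquad G''(t)=\int_{\R^n}|u(x,t)|^p\,dx.
\]

\begin{prop}\label{prop:frame}
Let $h(s)=s^{-\nu-1}G(s)$. For $s_0\le t<T_\e$,
\begin{equation}\label{frame}
\int_{s_0}^th(s)^p\,ds\le Ct^{\nu(p-2)}G''(t).
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda\in(0,\alpha/2]$ and set $F(t)=\int u(x,t)\vp_\lambda(x)\,dx$. As $u(\cdot,t)\in H^1$ has compact support,
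\[
\int g\nabla u\cdot\nabla\vp_\lambda\,dx=-\lambda^2F.
\]
(If $g$ is not symmetric, take the $\vp_\lambda$ of the transposed matrix.) We may use $\phi=\vp_\lambda$ in \eqref{weak}. Indeed, \eqref{support} lets us cut off the mollifications of $\vp_\lambda$, and these are locally uniformly bounded and converge in $H^1_{loc}$ and almost everywhere. All the resulting integrands are continuous in time, so $F\in C^2$ and
\[
F''+aF'=\lambda^2F+\int|u|^p\vp_\lambda\,dx\ge\lambda^2F+cG''.
\]
Here we used $\vp_\lambda\ge c$, which also gives $F(0)\ge c\e$ and $F'(0)\ge0$. By Lemma~\ref{lem:ode}, $F(t)\ge ce^{\lambda(t-s)}G(s)$ for $0\le s\le t$. Given $s\in[s_0,t]$, we choose $\lambda=1/s$ and obtain
\[
cG(s)\le e^{-t/s}\int|u(x,t)|\,\vp_{1/s}(x)\,dx.
\]
Now \eqref{frame} is Lemma~\ref{lem:layers} with $y=cG$ and $v=u(\cdot,t)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
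Let $q=\nu-1/p$. Equation \eqref{strauss} reads $\nu p(p-1)=p+1$, so that
\[
q>0\qquad\text{and}\qquad\nu(p-2)=1-q.
\]
Suppose that $9s_0<T<T_\e$, and define on $[s_0,T]$
\[
\ell(t)=\log\frac Tt,\qquad w(t)=t^{-q}\ell(t)^{k-1},\qquad\text{where }k=3p'>3.
\]
Put $L=\ell(s_0)>\log9$. Then $w\in C^2([s_0,T])$ is nonnegative and decreasing, and $w(T)=w'(T)=0$. Since $0\le\ell\le L$ and $L>1$,
\begin{equation}\label{w}
w''\le CL^2\,t^{-q-2}\ell^{k-3}=CL^2\,t^{-\nu-1}\,\ell^{k/p}\,t^{-1/p'}.
\end{equation}

We multiply \eqref{frame} by $-(\ell^k)'=k\ell^{k-1}/t$ and integrate over $[s_0,T]$. Integrating by parts once on the left and twice on the right, we get
\[
J:=\int_{s_0}^Th^p\ell^k\,dt\le C\int_{s_0}^TwG''\,dt\le C\int_{s_0}^Tw''G\,dt,
\]
because the boundary terms $-w(s_0)G'(s_0)$ and $w'(s_0)G(s_0)$ are nonpositive. By \eqref{w} and H\"older's inequality,
\[
J\le CL^2\int_{s_0}^Th\,\ell^{k/p}\,t^{-1/p'}\,dt\le CL^2J^{1/p}L^{1/p'},
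\]
that is, $J\le CL^{2p'+1}$.

On the other hand, $h\ge c\e$ and $\ell\ge L/2$ on $[s_0,3s_0]$, so $J\ge c\e^pL^{3p'}$. The two bounds give $\e^pL^{p'-1}\le C$, or $L\le C\e^{-p(p-1)}$. Since $T=s_0e^L$ was arbitrary in $(9s_0,T_\e)$, we conclude that
\[
T_\e\le9s_0\exp\big(C\e^{-p(p-1)}\big)\qquad\text{for every }\e>0.
\]
For $\e\le1$, this implies \eqref{lifespan} with $K=C+|\log(9s_0)|$.
\end{proof}

\section{Proof of Lemma 2.1}

We start from the solution of $\Delta\vp=\vp$ used in \cite{YZ}, whose classical asymptotics follow from Laplace's method:
\begin{equation}\label{flat}
\vp(x)=\int_{{\bf S}^{n-1}}e^{x\cdot\omega}\,dS_\omega\sim c_n|x|^{-\nu}e^{|x|}\quad\text{as }|x|\to\infty,\qquad c_n>0.
\end{equation}
Clearly $|\nabla^2\vp(x)|\le Ce^{|x|}$ and $\nabla\vp(0)=0$, whence $|\nabla\vp(x)|\le C|x|e^{|x|}$. By \eqref{g} and $\lambda\le\alpha/2$, the error $f=(\Delta_g-\Delta)[\vp(\lambda x)]$ satisfies
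\[
|f(x)|\le C\lambda^2(1+|x|)e^{-\alpha|x|/2}.
\]
Thus $f\in L^2(\R^n)$, and $|f|\le D\lambda^2$ with $D>0$ independent of $\lambda$. The Lax--Milgram theorem provides $\psi\in H^1(\R^n)$ with $(\lambda^2-\Delta_g)\psi=f$. Then
\[
\vp_\lambda(x)=\vp(\lambda x)+\psi(x)
\]
solves $\Delta_g\vp_\lambda=\lambda^2\vp_\lambda$.

To obtain the upper bound, we test the equation for $\psi$ with $\zeta=(\psi-D)_+$, which belongs to $H^1\cap L^1$:
\[
\int(g\nabla\zeta\cdot\nabla\zeta+\lambda^2\zeta^2)\,dx=\int(f-D\lambda^2)\zeta\,dx\le0.
\]
Hence $\psi\le D$, and in the same way $-\psi\le D$. Together with \eqref{flat}, this proves the upper bound in \eqref{bounds}. It also gives an $M$, independent of $\lambda$, such that $\vp_\lambda\ge1$ outside the ball $B=\{|x|<M/\lambda\}$.

To obtain the lower bound inside $B$, we compare $\vp_\lambda$ with a function of $x_1$ alone:
\[
z(x)=\exp\Big(-\lambda\int_{x_1}^{M/\lambda}b(r)\,dr\Big),\qquad b(r)=e^{\kappa(2+\arctan r)}.
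\]
Writing $b=b(x_1)$, we compute
\[
\Delta_gz=\Big\{\lambda^2g_{11}b^2+\lambda b\Big(\frac{\kappa g_{11}}{1+x_1^2}+\sum_{i=1}^n\partial_{x_i}g_{i1}\Big)\Big\}z.
\]
We have $g_{11}\ge c$ by ellipticity and $|\nabla g_{ij}|\le C/(1+x_1^2)$ by \eqref{g}. So we can fix a large $\kappa$, independent of $\lambda$, for which $g_{11}b^2\ge1$ and the inner bracket is nonnegative. Then $(\lambda^2-\Delta_g)(z-\vp_\lambda)\le0$.

Since $z\le1\le\vp_\lambda$ on $\partial B$ in the sense of traces, we may test this inequality with $\zeta=(z-\vp_\lambda)_+\in H_0^1(B)$. As before, $\zeta=0$. Therefore
\[
\vp_\lambda\ge z\ge\exp(-2Me^{4\kappa})\qquad\text{in }B,
\]
which establishes \eqref{bounds}. \qed

\end{document}
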